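\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\rO}{\mathscr{O}}
\newcommand{\kL}{\mathfrak{L}}
\newcommand{\fn}{\mathbf{n}}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\besq}{\mathrm{BESQ}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Wo}{W^{\mathrm{out}}}

\title{Excursion theory and nested stable L\'evy processes\\ in Brownian local time}
\author{Claude}
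\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, Shi and Wang showed that two squared Bessel flows, driven by the white noise of a perturbed reflecting Brownian motion, cut the local time half-plane into spindles whose widths mark the jumps of a $(1+\alpha)$-stable L\'evy process $\xi_\alpha$. We extend this theorem to a complete excursion theory. The paths traced inside the spindles form a Poisson point process with an explicit intensity of Williams type, and this point process determines the Brownian path. The perturbation is arbitrary, so standard Brownian motion is covered and all indices $\alpha\in(0,1)$ are realized on one path. We then prove the same theorem with a stable process in place of Brownian motion: for $\alpha<\beta$, the process $\xi_\alpha$ is a measurable function of $\xi_\beta$ alone, and it cuts $\xi_\beta$ into a Poisson point process of pieces.

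As applications, we show that the nested spindles induce the Bolthausen--Sznitman coalescent on each level of a Brownian excursion, and that the processes $\xi_\alpha$ together determine the path.
\end{abstract}

\section{Introduction}

Let $W$ be a white noise on $\bR_+\times\bR$. The squared Bessel (BESQ) flow of dimension $d$ driven by $W$ consists of the solutions of
\begin{equation}\label{eq:flow}
\dd_x\cS_{y,x}(u)=2W([0,\cS_{y,x}(u)],\dd x)+d\,\dd x,\qquad \cS_{y,y}(u)=u,
\end{equation}
one for each starting point $(u,y)$. Such flows go back to Pitman and Yor \cite{PY82}, and Dawson and Li \cite{DL12} constructed them from this equation. They give a pathwise form to the Ray--Knight theorems \cite{AHS24}. Let $B$ be a Brownian motion, let $\kL$ be its local time at $0$, and let
\[
X_t:=|B_t|-\mu\kL_t,\qquad \mu>0,
\]
be the perturbed reflecting Brownian motion (PRBM). For $\mu=1$ it is a standard Brownian motion. If $L(t,x)$ denotes the local times of $X$, then the curves $(L(t,x),\,x\ge X_t)$ make up a BESQ flow $\cR$ whose noise is a functional of $X$, and the curve $\varrho_t:=(L(t,X_t),X_t)$ fills the half-plane.

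A\"id\'ekon, Shi and Wang \cite{ASW} compare $\cR$ with a second flow, driven by the same noise, whose dimension is smaller by $2\alpha\in(0,2)$. The two flows cut the half-plane into regions called \emph{spindles}. The main theorem of \cite{ASW} concerns the case $\mu=1/\alpha$. It says that the widths of the spindles, in the order in which $\varrho$ discovers them, form a Poisson point process of $\besq^{-2\alpha}$ excursions. Moreover, their heights are the jumps of a spectrally positive $(1+\alpha)$-stable process $\xi_\alpha$, which is a time-change of $X$.

That theorem describes the outline of each spindle, for the single value of $\alpha$ attached to $\mu$. In this paper we describe what happens inside the spindles, and how the spindles of different indices fit together.

\paragraph{An excursion theory for spindles}
Let $\mu>0$ and $\alpha\in(0,1)$ be arbitrary. For a spindle $T$, let $e_T$ be the path of $X$ observed only while $\varrho$ is in $T$, shifted to start at $0$. The width of $T$ is the local time profile of $e_T$. Our first result, Theorem~\ref{thm:BM}, has two main assertions.
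\begin{enumerate}
\item The paths $e_T$ form a Poisson point process, which does not depend on $\mu$. Its intensity $\fn_\alpha$ is explicit. Given its height $\zeta$, a path climbs to $\zeta$ as a three-dimensional Bessel process. It then returns to $0$ through Brownian excursions hanging below a decreasing level, at $1+\alpha$ times the usual rate.
\item The path $X$ is recovered from this point process by an explicit gluing rule.
\end{enumerate}
The formal case $\alpha=0$ is It\^o's excursion theory together with Williams' decomposition. Keeping only local time profiles and taking $\mu=1/\alpha$ gives back the theorem of \cite{ASW}, which is an input to our proof.

\paragraph{Stable processes inside stable processes}
Since $\mu$ no longer matters, all the processes $\xi_\alpha$ are defined from one Brownian path. For $\alpha<\beta$, each $\beta$-spindle lies in an $\alpha$-spindle, so the jumps of $\xi_\beta$ are grouped into classes. This grouping is defined through the white noise, but it turns out to depend on much less. Our second result, Theorem~\ref{thm:stable}, is the following.
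\begin{enumerate}\setcounter{enumi}{2}
\item The classes, and hence $\xi_\alpha$, are measurable functions of the unmarked process $\xi_\beta$. The classes form a Poisson point process from which $\xi_\beta$ can be recovered.
\end{enumerate}
Thus a spectrally positive stable process contains those of all smaller indices in $(1,2)$, with no additional randomness. The $\sigma$-fields $\sigma(\xi_\alpha)$ form a filtration, which generates $\sigma(X)$ as $\alpha\uparrow1$ (Corollary~\ref{cor:exhaust}). On a single level the coupling is explicit: with $\alpha=\mathrm e^{-t}$, the spindles partition the local time of a Brownian excursion according to the Bolthausen--Sznitman coalescent (Theorem~\ref{thm:BS}). Our proof that $\xi_\alpha$ is a function of $\xi_\beta$ does not provide a formula for this function.

\paragraph{Perturbed Brownian motions and interval partitions}
Pitman and Winkel \cite{PW18} split a Brownian path along a frontier defined by a skew Brownian motion, and showed that each side is a time-changed PRBM. The frontier was identified with a BESQ flow line in \cite{AWY}. Lemma~\ref{l:model}(i) is the flow version of their observation. The measure $\fn_\alpha$ is closely related to the perturbed Bessel processes of \cite{DWY98}. Conditioning such processes on their local times is the subject of \cite{WY98,AHS26,Dre26}, and we use the Jacobi flows of \cite{AHS26} in Section~\ref{s:app}.

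Stable processes marked by BESQ excursions were introduced by Forman, Pal, Rizzolo and Winkel, see \cite{FPRW}. Shi and Winkel \cite{SW} obtained nested interval partition evolutions as limits of discrete chains. The Poisson--Dirichlet fragmentation of Theorem~\ref{thm:BS} appears in their work; here it is realized inside a Brownian path. Kingman's coalescent was found in the Brownian excursion by J.~and N.~Berestycki \cite{BB09}, by varying the depth below a level instead of the index.

\paragraph{Couplings of stable trees}
It is observed in \cite{ASW} that the spindles couple the stable trees of all indices, and the study of this family is proposed there. Theorem~\ref{thm:stable} describes the joint structure of the coding processes. It differs from the coupling of Curien and Haas \cite{CH13}, where a random pruning passes from a smaller index to a larger one, and from the subordination of Le Gall \cite{LG18}, which uses Brownian labels on the tree.

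\paragraph{Strategy of the proof}
The main step is a resampling argument. Above a fixed level, we split the noise into the part inside one $\beta$-spindle $T$ and the part outside. These parts are independent. Flow lines whose dimension lies between those of the two boundaries of $T$ never enter $T$ from outside. Up to a horizontal shift, they feel the inside of $T$ only through the level at which $T$ ends. We may therefore resample the inside of $T$ given this level. The resampling changes neither $\xi_\beta$, nor the other paths $e_{T'}$, nor the grouping into $\alpha$-spindles.

It follows that, given $\xi_\beta$, the paths $e_T$ are independent of each other and of the grouping. Since $\xi_\beta$ and these paths determine everything, the grouping is a function of $\xi_\beta$. Proving measurability by conditional independence in this way is a classical device, due to Yamada and Watanabe for stochastic equations and familiar from the level lines of the Gaussian free field \cite{SS13}.

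\paragraph{Organization of the paper}
Section~\ref{s:flows} collects facts on BESQ flows and introduces $\fn_\alpha$. Section~\ref{s:spindles} recalls the results of \cite{ASW}, removes the dependence on $\mu$, and carries out the resampling. The two main theorems are proved in Section~\ref{s:main}, and Section~\ref{s:app} contains the applications. Measurability is always understood up to null sets.

\section{BESQ flows}\label{s:flows}

\subsection{Preliminaries}

We call $y$ the \emph{level} of the point $(u,y)$, and we let $\cF_y$ be the $\sigma$-field generated by $W$ below level $y$. A flow of dimension $d_1|_0\,d_2$ has dimension $d_1$ at negative levels and $d_2$ at positive levels. Lines are absorbed at $0$ where the dimension is nonpositive. Equation \eqref{eq:flow} has pathwise unique strong solutions.

We use the version of the flow in \cite[Definitions 2.1 and 2.2]{ASW}. It is a function of $W$, it is nondecreasing and right-continuous in $u$, and $\cS_{y,x'}=\cS_{x,x'}\circ\cS_{y,x}$ for $y\le x\le x'$. For $u>0$ we call $\cS_{y,\cdot}(u-)$ a \emph{left-continuous line}. The following facts are taken from \cite{AHS26,AWY}, in the form given in \cite[Section 2]{ASW}. The first three hold almost surely for all starting points at once.

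\begin{enumerate}[(F1)]
\item If $\cS$ has smaller dimension than $\cS'$, then $\cS\le\cS'$. Also, $\cS_{y,x'}(u-)=\cS_{x,x'}(\cS_{y,x}(u-))$ for $y<x\le x'$.
\item Call $(u,y)$, $u>0$, a \emph{bifurcation point} if $\cS_{y,x}(u-)<\cS_{y,x}(u)$ for some $x$. No line of $\cS$ passes through a bifurcation point after its start.
\item Let $x>y$ and $(u_n,y_n)\to(u,y)$ with $y_n>y$. For large $n$ we have $\cS_{y_n,x}(u_n)\le\cS_{y,x}(u)$, with equality if $u_n\ge\cS_{y,y_n}(u)$. If $u>0$, then for large $n$ we also have $\cS_{y_n,x}(u_n)\ge\cS_{y,x}(u-)$, with equality if $u_n\le\cS_{y,y_n}(u-)$.
\item Let $Y$ be a line of dimension $d_1|_0\,d_2$, with $d_1\ge0$, started at level $y$ from an $\cF_y$-measurable point. Then $W_Y^+(\dd u,\dd x):=W(Y_x+\dd u,\dd x)$, $x>y$, is a white noise independent of $\cF_y$. Let $\cS$ have dimension $(d_1+d)|_0\,(d_2+d)$. Then $(\cS_{x,x'}(u+Y_x)-Y_{x'})^+$ is the $\besq^d$ flow driven by $W_Y^+$; if $d_2<0$, this holds until $Y$ is absorbed. Lines started on the left of $Y$ are, as long as they do not cross $Y$, measurable functions of the noise on the left of $Y$.
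\end{enumerate}
By (F3), a line is determined by the lines started from rational points just above its starting point.

\subsection{Reading a path in a domain}\label{s:read}

Let $\tau_u^y:=\inf\{t\colon L(t,y)>u\}$ and $W(g):=\int_0^\infty g(\varrho_t)\,\mathrm{sgn}(B_t)\,\dd B_t$. We use the Ray--Knight theorem of \cite[Theorem 5.1]{AHS24}, see also \cite[Theorem 3.1]{ASW}. It states that $W$ is a white noise, and that
\[
\cR_{y,x}(u):=L(\tau_u^y,x),\qquad x\ge y,
\]
is the flow of dimension $\frac2\mu|_0\,0$ driven by $W$. It also states that $L(\tau_u^{-y},-x)$, $x\ge y\ge0$, is a flow of dimension $2-\frac2\mu$, killed at $0$, driven by the reflected noise of the lower half-plane. Lines of $\cR$ are called \emph{red}.

The occupation measure of $\varrho$ is Lebesgue measure, and $\varrho$ visits $(u,y)$ at time $\tau_u^y$. If $y<y'$, then outside a null set of pairs
\begin{equation}\label{eq:order}
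(u,y)\text{ is visited before }(u',y')\quad\Longleftrightarrow\quad\cR_{y,y'}(u)<u'.
\end{equation}

Let $D$ be a Borel set of finite area. The \emph{path in $D$} is $X$ time-changed by the right-continuous inverse of $t\mapsto\int_0^t\mathbf 1_D(\varrho_s)\,\dd s$. For almost every $(u,y)\in D$, it takes the value $y$ at the time equal to the area of the part of $D$ visited before $(u,y)$. So it is determined by $D$ and the order \eqref{eq:order}. It is unchanged if the horizontal slices of $D$ are translated or reflected together with the order, and it is time-reversed if the order is reversed. In particular, the parts of $X$ above and below $0$ are independent, because they are determined by $W$ on disjoint half-planes.

For a path $e$ and $h>0$, we obtain $e^h$ by deleting the time spent below $h$ and subtracting $h$. If $e\ge0$ is c\`adl\`ag, has finite duration and spends no time at $0$, then $h+e^h\to e$ almost everywhere as $h\downarrow0$.

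\subsection{The excursion measures}

We write $\zeta$ for the height of a path. Let $\fn_0$ be It\^o's measure of positive Brownian excursions, normalized by $\fn_0(\zeta>h)=1/h$. For $\alpha\in[0,1)$ and $\zeta>0$, let $\fn_\alpha(\cdot\mid\zeta)$ be the law of the following path.
\begin{itemize}
\item Run a three-dimensional Bessel process from $0$ until it hits $\zeta$.
\item Take an independent Poisson point process $(h_j,\varepsilon_j)$ with intensity
\[
(1+\alpha)\mathbf 1_{\{\sup\varepsilon<h<\zeta\}}\,\dd h\,\fn_0(\dd\varepsilon),
\]
and append the paths $h_j-\varepsilon_j$ in decreasing order of $h_j$.
\end{itemize}
The result is a continuous excursion of finite duration. We set
\begin{equation}\label{eq:n}
\fn_\alpha:=\int_0^\infty(1+\alpha)c_\alpha\,\zeta^{-2-\alpha}\,\fn_\alpha(\cdot\mid\zeta)\,\dd\zeta,
\qquad c_\alpha:=\frac{\alpha}{2^\alpha\Gamma(1-\alpha)\Gamma(1+\alpha)},\quad c_0:=1 .
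\end{equation}
For $\alpha=0$ this is Williams' description of $\fn_0$ \cite[Chapter XII]{RY}.

Let $w$ be a Brownian motion with running maximum $\overline w$, and put $Z:=w-\frac{\alpha}{1+\alpha}\overline w$. By L\'evy's theorem, $-Z$ is a PRBM with parameter $1/(1+\alpha)$. By Section~\ref{s:read}, the local time flow of $Z$ above $0$ is a $\besq^{-2\alpha}$ flow. Let $Q_v^\alpha$ be the law of the \emph{time-reversal} of the part of $Z$ above $0$, run until its local time at $0$ equals $v$. Let $Q^\alpha(v,s)$ be a measurable version of $Q_v^\alpha(\cdot\mid\zeta=s)$.

Under $Q_v^\alpha$, the local time profile is a $\besq^{-2\alpha}$ process started at $v$. Its absorption time has the law of $v/(2G)$, where $G$ is a gamma variable of shape $1+\alpha$. Given that this time is $s$, the profile is a $\besq^{4+2\alpha}$ bridge from $v$ to $0$ of length $s$ \cite{PY82,GY03}. We write $\Gamma_{h,\zeta}$ for the law at time $h$ of the $\besq^{4+2\alpha}$ bridge from $0$ to $0$ of length $\zeta$. It is the gamma law of shape $2+\alpha$ and scale $2h(\zeta-h)/\zeta$.

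\begin{lemma}\label{l:n}
Let $\alpha\in[0,1)$ and $h>0$, and let $f$ denote the local time profile of the path $e$.
\begin{enumerate}[(i)]
\item Under $\fn_\alpha(\cdot\mid\zeta>h)$, the variable $f(h)$ is exponential with mean $2h$. Given $(f(x),\,x\le h)$, the path $e^h$ has law $Q^\alpha_{f(h)}$.
\item For almost every $\zeta>h$, the law of $e^h$ under $\fn_\alpha(\cdot\mid\zeta)$ is $\int\Gamma_{h,\zeta}(\dd v)\,Q^\alpha(v,\zeta-h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximum of $Z$ is $\overline w/(1+\alpha)$. Hence the excursions of $h+Z$ below its maximum $x$ form a Poisson point process of intensity $(1+\alpha)\,\dd x\otimes\fn_0$. The process $h+Z$ reaches $0$ during the first excursion whose depth exceeds $x$. The level $\zeta$ of this excursion exceeds $x$ with probability $(h/x)^{1+\alpha}$, and until it reaches depth $\zeta$ the excursion is a three-dimensional Bessel process. This Bessel piece is invariant under time-reversal combined with reflection, and $\fn_0$ is invariant under time-reversal.

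We compare with \eqref{eq:n}. Under $\fn_\alpha(\cdot\mid\zeta>h)$, the reversed path after its first visit to $h$ is $h+Z$ stopped at $0$, and it is independent of the initial piece. The parts of $Z$ above and below $0$ are independent, and the part below $0$ is a reflected Brownian motion. The local time at $0$ when $Z$ hits $-h$ is a function of the part below $0$, and it is exponential with mean $2h$. This proves (i).

By (i), the joint density of $(f(h),\zeta-h)$ at $(v,s)$ is proportional to
\[
\mathrm e^{-v/2h}\,v^{1+\alpha}s^{-2-\alpha}\,\mathrm e^{-v/2s}.
\]
So $f(h)$ has law $\Gamma_{h,\zeta}$ given $\zeta$, and (ii) follows.
\end{proof}

The next lemma describes a model for the part of a spindle above a fixed level. Let $V$ be a white noise on $\bR_+\times\bR_+$, and let $U^\gamma$ be the $\besq^{-2\gamma}$ flow driven by $V$. For $\alpha\in[0,1)$ and $v>0$, put
\begin{equation}\label{eq:model}
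f:=U^\alpha_{0,\cdot}(v),\qquad D:=\{(u,x)\colon x>0,\ u<f(x)\}.
\end{equation}
Let $\omega$ be the path in $D$, for the order \eqref{eq:order} defined by $U^0$.

\begin{lemma}\label{l:model}
\begin{enumerate}[(i)]
\item The path $\omega$ has law $Q_v^\alpha$. Its local times give $f$ and the lines $U^0\wedge f$.
\item For $\beta>\alpha$ there is a measurable map $\Psi_{\alpha,\beta}$ such that, for almost every $v$, the lines of $U^\beta$ started in $D$ or at $(v,0)$ are almost surely given by $\Psi_{\alpha,\beta}(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $V^\flat(\dd u,\dd x):=V(f(x)-\dd u,\dd x)$ for $u<f(x)$, and complete it with an independent white noise for $u>f(x)$. By L\'evy's characterization, $V^\flat$ is a white noise. If $Y$ is a line of $U^0$ started at a rational point of $D$, then
\[
\dd(f-Y)=2V^\flat([0,f-Y],\dd x)-2\alpha\,\dd x
\]
until $Y$ hits $f$, and $Y\ge f$ afterwards. So $f$ and the curves $(f-Y)^+$ are lines of the $\besq^{-2\alpha}$ flow driven by $V^\flat$. The reflection $(u,x)\mapsto(f(x)-u,x)$ preserves $D$. It turns the order defined by $U^0$ into the reverse of the order defined by that flow. As that flow has the law of the local time flow of $Z$ above $0$, (i) follows.

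(ii) The lines in question stay on the left of $f$. By (F4) it suffices to recover the noise in $D$ from $\omega$. A line $Y$ of $U^0\wedge f$ satisfies
\[
2V([0,Y_x],\dd x)=\dd Y_x+2\alpha\mathbf 1_{\{Y_x=f(x)>0\}}\,\dd x ,
\]
so the integrals of the left-hand side are functions of $\omega$. Fix $b>0$ and restart such a line from $b\wedge f$ at each level of a grid. As the mesh tends to $0$, It\^o's isometry shows that the integrals converge to those of $V([0,b\wedge f(x)],\dd x)$. These generate the noise in $D$. To obtain one map for almost every $v$, apply the argument with $v$ exponential and independent of $V$.
\end{proof}

\section{Spindles in coupled BESQ flows}\label{s:spindles}

\subsection{Definitions and known results}

For $\gamma\in[0,1)$, let $\cB^\gamma$ be the flow of dimension $(\frac2\mu-2\gamma)|_0\,(-2\gamma)$ driven by $W$. Thus $\cB^0=\cR$, and $\cB^\gamma$ decreases in $\gamma$. For $\gamma>0$ and $a>0$, the \emph{$\gamma$-region} with bottom point $(a,r)$ is
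\[
T^\gamma_{(a,r)}:=\{(u,y)\colon y>r,\ \cR_{r,y}(a-)\le u<\cB^\gamma_{r,y}(a)\}.
\]
A \emph{$\gamma$-spindle} is a nonempty $\gamma$-region that is maximal for inclusion. For such a spindle $T$ we use the following notation, adding the subscript $T$ when needed.
\begin{itemize}
\item The boundaries are $l:=\cR_{r,\cdot}(a-)$ and $m:=\cB^\gamma_{r,\cdot}(a)$. They meet at the top level $z$, and the height is $\zeta:=z-r$.
\item The interior is $T^\circ:=\{(u,y)\colon r<y<z,\ l(y)<u<m(y)\}$. The \emph{coordinates of $T$} are $(u-l(y),\,y-r)$.
\item The discovery time is $s_T:=\inf\{t\colon L(t,r)\ge a\}$, so that $l=L(s_T,\cdot)$ above $r$. We set $I_T:=\{t>s_T\colon\varrho_t\in T\}$, and $t_T$ is the first time after $s_T$ at which $X=z$.
\item The path in $T$, minus $r$, is denoted by $e_T$.
\end{itemize}
For two spindles with bottom points $(a,r)$ and $(a',r')$, where $r\le r'$, we have
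\begin{equation}\label{eq:discovery}
s_T<s_{T'}\quad\Longleftrightarrow\quad\cR_{r,r'}(a-)<a' \ \text{ and } \ (a,r)\neq(a',r').
\end{equation}

We also define \emph{$0$-spindles}. To each excursion interval $[g,d]$ of $|B|$ we attach the region between $l:=L(g,\cdot)$ and $m:=L(d,\cdot)$ above the level $r:=X_g$. Its path is the excursion itself.

The following theorem gathers what we use from \cite{ASW}. The parameter $\delta$ of that paper is $2\alpha$.

\begin{theorem}[\cite{ASW}]\label{thm:ASW}
Let $\alpha\in(0,1)$ and $\mu=1/\alpha$. The $\alpha$-spindles have the following properties.
\begin{enumerate}[(i)]
\item They are disjoint, and every nonempty $\alpha$-region is contained in one of them. A fixed point $(b,y)$ with $b>0$ lies almost surely in the interior of a spindle, whose bottom point is $\cF_y$-measurable. \textup{(Lemma 3.6, Proposition 3.9, Corollary 3.10.)}
\item The sets $I_T$ are open and disjoint. The complement of their union is the closure of the set of discovery times, and it is Lebesgue-null. The set $I_T$ lies in $(s_T,\tau_a^r)$, during which $X$ makes an excursion above $r$. Its first component is $(s_T,t_T)$. For every other component $J$ there is $h\in(r,z)$ such that $X<h$ on $J$, $X=h$ at both ends of $J$, and for $t\in J$,
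\[
L(t,y)<m(y)\ \text{ if }y\in(r,h),\qquad L(t,y)\ge m(y)\ \text{ if }y\in[h,z].
\]
\textup{(Propositions 3.12, 3.14, 3.15, 3.18.)}
\item There is a spectrally positive stable process $\xi_\alpha$, with L\'evy measure $(1+\alpha)c_\alpha x^{-2-\alpha}\dd x$, whose jump times $\ell$ index the spindles in order of discovery, with $(\xi_\alpha(\ell-),\xi_\alpha(\ell))=(r,z)$. Given $\xi_\alpha$, the widths are independent $\besq^{4+2\alpha}$ bridges from $0$ to $0$. \textup{(Theorems 4.11, 4.12.)}
\item The ranked lengths of the slices of spindles in $[0,\cR_{-1,0}(0)]\times\{0\}$, divided by $\cR_{-1,0}(0)$, have the Poisson--Dirichlet law $\PD(\alpha,\alpha)$. \textup{(Corollary 5.5.)}
\end{enumerate}
\end{theorem}

The process $\xi_\alpha$ is a function of the ordered family of heights. Indeed, the index of $T$ is the limit as $\varepsilon\to0$ of $\varepsilon^{1+\alpha}/c_\alpha$ times the number of earlier spindles higher than $\varepsilon$, and $\xi_\alpha$ is the compensated sum of its jumps.

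By (iii) and the compensation formula, the bottom level and height of a spindle have a joint density. So do its width at a fixed level and its remaining height. We may therefore apply to these variables statements which hold for almost every value of a parameter.

\subsection{Spindles are local}

\begin{proposition}\label{p:local}
Let $\mu>0$ and $0\le\alpha<\beta<1$.
\begin{enumerate}[(i)]
\item Every nonempty $\beta$-region is contained in an $\alpha$-spindle $S$. Its bottom point lies in $S^\circ$ or, when $\alpha>0$, may be the bottom point of $S$.
\item There is a measurable map $\Phi_{\alpha,\beta}$, not depending on $\mu$, such that almost surely, for every $\alpha$-spindle $S$, the $\beta$-regions contained in $S$ are given in the coordinates of $S$ by $\Phi_{\alpha,\beta}(e_S)$.
\item For a given $B$, the times $s_T$, $t_T$, the sets $I_T$ and the paths $e_T$ of the $\beta$-spindles do not depend on $\mu$.
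\end{enumerate}
\end{proposition}

\begin{proof}
We first take $\alpha=0$. At any level, the slices of the $0$-spindles cover $(0,\infty)$ and are locally finite there. Their endpoints lie on red lines started at lower levels. The bottom point of a nonempty $\beta$-region is a bifurcation point of $\cR$, because $\cB^\beta\le\cR$. By (F2) it lies in some $S^\circ$, and by (F1) the region is contained in $S$. This is (i).

Fix a level $y$. The slices of the $0$-spindles at level $y$ are the gaps of the set $\{\cR_{q,y}(0)\colon q\in\mathbb Q,\ q<y\wedge0\}$, so they can be listed in an $\cF_y$-measurable way. Let $S$ be one of these spindles, and apply (F4) with $Y=l$. The part of $S$ above $y$, shifted by $l$, is the model \eqref{eq:model} with $V=W_l^+$ and $v=m(y)-l(y)$. By Lemma~\ref{l:model}, the path $e_S^{y-r}$ determines, in the coordinates of $S$:
\begin{itemize}
\item the red lines started in $S$ above $y$, until they hit $m$;
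\item the lines of $\cB^\beta$ started in $S$ above $y$ or at $(m(y),y)$, until they hit $l$.
\end{itemize}
The map that does so depends neither on $y$ nor on $\mu$. By Fubini's theorem, almost surely, for every $S$, it gives the correct lines when applied to $e_S^h$, for almost every $h\in(0,\zeta_S)$. Taking the value common to almost all small $h$ expresses all these lines as a measurable function of $e_S$. By (i) they determine the regions. This proves (ii) for $\alpha=0$.

During an excursion of $|B|$, the curve $\varrho$, written in the coordinates of the corresponding $0$-spindle, does not depend on $\mu$. Together with (ii) this gives (iii). It also shows that inclusions between regions, of the same or of different indices, do not depend on $\mu$.

Now let $\alpha>0$. By the above we may take $\mu=1/\alpha$. Since $T^\beta_{(a,r)}\subset T^\alpha_{(a,r)}$, a nonempty $\beta$-region lies in an $\alpha$-spindle $S$. Its bottom point is a bifurcation point of both $\cR$ and $\cB^\alpha$. By (F2) it is not on $l_S$ or $m_S$ above the bottom of $S$, which gives (i).

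The proof of (ii) is the same as before, the slices being $\cF_y$-measurable by Theorem~\ref{thm:ASW}(i). It remains to consider a region with the same bottom point as $S$. Its left boundary is $l_S$. By (F3), its right boundary is $\lim_{y\downarrow r}\cB^\beta_{y,\cdot}(m_S(y))$, which is also a function of $e_S$.
\end{proof}

In particular $\xi_\beta$, defined from the ordered heights, does not depend on $\mu$. If a $\beta$-spindle $T$ lies in an $\alpha$-spindle $S$, then $s_T\ge s_S$ by (i), and so $I_T\subset I_S$.

\subsection{Resampling a spindle}

\begin{lemma}\label{l:avoid}
Let $T$ be a $\beta$-spindle and $0\le\gamma\le\beta$. A line of $\cB^\gamma$, right- or left-continuous, that starts outside $T^\circ$ never enters $T^\circ$.
\end{lemma}

\begin{proof}
We have $\cB^\beta\le\cB^\gamma\le\cR$. By (F1), a line that is weakly on the left of $l$, or weakly on the right of $m$, at a level in $(r,z)$ remains so. This includes a left-continuous line started on $m$, since $\cB^\beta$ does not bifurcate there.

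At the bottom point, $\cB^\gamma_{r,\cdot}(a-)\le l$ and $\cB^\gamma_{r,\cdot}(a)\ge m$. By monotonicity, this settles the lines started at level $r$. It also shows that $(a,r)$ is a bifurcation point of $\cB^\gamma$. So lines started below $r$ do not pass through it, and they are settled too.
\end{proof}

Fix $0<\alpha<\beta<1$ and take $\mu=1/\beta$. Enumerate the jumps of $\xi_\beta$ by $i=1,2,\dots$ in a way that is measurable with respect to $\xi_\beta$. Write $T_i,r_i,z_i,l_i,m_i,e_i$ for the associated objects. Write $i\sim j$ if $T_i$ and $T_j$ lie in the same $\alpha$-spindle, and set
\[
\rG_i:=\sigma\big(\xi_\beta,\ \sim,\ (e_j)_{j\ne i}\big).
\]

\begin{proposition}\label{p:resample}
Fix $i$ and $y_0\in\bR$. On the event $\{r_i<y_0<z_i\}$, the conditional law of $e_i^{y_0-r_i}$ given $\rG_i$ and $(l_i(y_0),m_i(y_0))$ is $Q^\beta\big(m_i(y_0)-l_i(y_0),\,z_i-y_0\big)$.
\end{proposition}

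\begin{proof}
Fix $b>0$, and let $T$ be the $\beta$-spindle whose interior contains $(b,y_0)$. The points $l(y_0)$ and $m(y_0)$ are $\cF_{y_0}$-measurable. Above $y_0$, the boundaries $l$ and $m$ are the lines of $\cR$ and $\cB^\beta$ started from these points. In this proof we put $f(y):=(m(y)-l(y))^+$ for $y\ge y_0$, and we let $\omega$ be the part of $e_T$ above level $y_0$.

\medskip\noindent\emph{Step 1: splitting the noise.}
Let $W^\circ$ be an independent white noise. For $y>y_0$ define
\[
V(\dd u,\dd y):=\begin{cases}W(l(y)+\dd u,\dd y),&u<f(y),\\ W^\circ(\dd u,\dd y),&u>f(y),\end{cases}
\qquad
\Wo(\dd u,\dd y):=\begin{cases}W(\dd u,\dd y),&u<l(y),\\ W(f(y)+\dd u,\dd y),&u>l(y).\end{cases}
\]
These are stochastic integrals of predictable integrands. Each has the brackets of a white noise, and their cross brackets vanish. By L\'evy's characterization, $V$ and $\Wo$ are white noises, and $V$, $\Wo$ and $\cF_{y_0}$ are independent.

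By pathwise uniqueness, $(f,\omega)$ is the model \eqref{eq:model} of index $\beta$, built from $V$ and $v=f(y_0)$. The height of $\omega$ is $z-y_0$. Hence, by Lemma~\ref{l:model},
\begin{equation}\label{eq:condlaw}
\text{given }\rO:=\sigma(\cF_{y_0},\Wo,z),\text{ the path $\omega$ has law }Q^\beta(f(y_0),z-y_0).
\end{equation}

\medskip\noindent\emph{Step 2: the flows outside $T$.}
Let $\gamma\in\{0,\alpha,\beta\}$. Let $\widetilde\cB^\gamma$ be the flow driven by $\Wo$ with the same dimension as $\cB^\gamma$. Let $\widehat\cB^\gamma$ be the $\besq^{2\beta-2\gamma}$ flow driven by $(\Wo)^+_l$. We claim that almost surely:
\begin{enumerate}[(a)]
\item $\cB^\gamma_{y,\cdot}(u)=\widetilde\cB^\gamma_{y,\cdot}(u)$ if $y\ge y_0$ and $u<l(y)$, or if $(u,y)=(l(y_0),y_0)$, or if $y\ge z$;
\item $\cB^\gamma_{y,x}(u)-m(x)=\widehat\cB^\gamma_{y,x}(u-m(y))$ if $y_0\le y\le x\le z$ and $u\ge m(y)$.
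\end{enumerate}
In (a), the line stays on the left of $l$ or above level $z$, where $W=\Wo$. Pathwise uniqueness gives (a) for rational starting points and for $(l(y_0),y_0)$, and (F3) extends it to the other points.

For (b), we apply (F4) with $Y=m$. Up to level $z$, the left-hand side is the $\besq^{2\beta-2\gamma}$ flow driven by $W_m^+$. Up to that level $W_m^+=(\Wo)_l^+$, and we conclude as for (a).

By (a) with $\gamma=0$, the line $l$ is $\rO$-measurable. So are the flows $\widetilde\cB^\gamma$ and $\widehat\cB^\gamma$.

\medskip\noindent\emph{Step 3: two copies.}
Let $W'$ be a conditionally independent copy of $W$ given $\rO$, and mark its objects with a prime. The two noises agree below $y_0$. Moreover $l'=l$, $z'=z$, $f'(y_0)=f(y_0)$, and (a) and (b) hold for both copies with the same $\widetilde\cB^\gamma$ and $\widehat\cB^\gamma$.

Define a homeomorphism $\Theta$ of the half-plane as follows. It is the identity at levels outside $(y_0,z)$. At a level $y\in(y_0,z)$, it fixes $[0,l(y)]$, maps $[l(y),m(y)]$ affinely onto $[l(y),m'(y)]$, and translates $[m(y),\infty)$ by $m'(y)-m(y)$. It preserves levels and the left-right order, and it maps $T$ onto $T'$.

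Call a point \emph{good} if it is neither in $T^\circ$ nor of the form $(l(y),y)$ with $y_0\le y<z$. We claim that $\Theta$ maps the line of $\cB^\gamma$ started at a good point $p$ onto the line of $\cB'^\gamma$ started at $\Theta(p)$. If $p$ is at or above level $y_0$, this follows from (a), (b) and the flow property at level $z$. If $p$ is below $y_0$, Lemma~\ref{l:avoid} shows that the line reaches level $y_0$ outside $(l(y_0),m(y_0))$, and we use the flow property at that level.

The same claim holds for left-continuous red lines started at a good point $(u,y)$ with $u>0$. If $y<y_0$, use Lemma~\ref{l:avoid} and (F1). If $y\ge y_0$ and the point is not on the right boundary of $T$, take a limit from the left. Finally, let $u=m(y)$ with $y_0\le y<z$. By (F2), $m=\cB^\beta_{y,\cdot}(u-)\le\cR_{y,\cdot}(u-)$ above $y$. So (F3) gives $\cR_{y,x}(u-)=\lim_{y'\downarrow y}\cR_{y',x}(m(y'))$, which is a limit of lines started at good points. The same formula holds for $W'$.

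\medskip\noindent\emph{Step 4: $\Theta$ preserves the spindles.}
Let $\gamma\in\{\alpha,\beta\}$ and let $S$ be a $\gamma$-spindle of $W$. Its bottom point is good. Indeed, it is not on the red line $l$, by (F2). It is not in $T^\circ$ either, because $T^\circ$ lies in the interior of one $\gamma$-spindle and the $\gamma$-spindles are disjoint.

By Step 3, $\Theta(S)$ is a $\gamma$-region of $W'$, so it is contained in a $\gamma$-spindle $S'$ of $W'$. By symmetry, $\Theta^{-1}(S')$ is a $\gamma$-region of $W$, and it contains $S$. Since $S$ is maximal, $\Theta(S)=S'$. Thus $\Theta$ is a bijection between the $\gamma$-spindles of $W$ and those of $W'$.

This bijection preserves bottom and top levels, and it preserves inclusions. By \eqref{eq:discovery} and Step 3 it preserves the order of discovery. Hence $\xi_\beta'=\xi_\beta$, the relations $\sim$ and $\sim'$ coincide, and $T$ and $T'$ have the same label $i$. For $j\ne i$, the map $\Theta$ translates the slices of $T_j$ and carries along the red lines started in $T_j^\circ$. So $e_j'=e_j$.

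\medskip\noindent\emph{Step 5: conclusion.}
A random variable that takes the same value on two conditionally independent copies given $\rO$ is $\rO$-measurable. So the label $i$ of $T$ and the data $(\xi_\beta,\sim,(e_j)_{j\ne i},l(y_0),m(y_0))$ are $\rO$-measurable. By \eqref{eq:condlaw}, the statement of the proposition holds on the event $\{r_i<y_0<z_i,\ l_i(y_0)<b<m_i(y_0)\}$. This event belongs to the conditioning $\sigma$-field, and we take the union over rational $b$.
\end{proof}

\section{Embedding of the excursions}\label{s:main}

We can now state the main results. We write $\underline\xi{}_\alpha$ for the running infimum of $\xi_\alpha$, and $e_\ell$ for the path of the $\alpha$-spindle with index $\ell$.

\begin{theorem}\label{thm:BM}
Let $\mu>0$ and $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item The paths $(e_\ell)$ form a Poisson point process with intensity $\fn_\alpha$. This point process is the same function of $|B|$ for every $\mu$.
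\item The compensated sum $\xi_\alpha$ of the heights is a spectrally positive $(1+\alpha)$-stable process. The bottom and top levels of the spindle with index $\ell$ are the left limit and the value at $\ell$ of $\xi_\alpha-(1-\alpha\mu)\underline\xi{}_\alpha$.
\item The path $X$ is a measurable function of $(e_\ell)$.
\end{enumerate}
\end{theorem}

Let $\alpha<\beta$, and let $S$ be the $\alpha$-spindle with index $\ell$. We define the \emph{piece} $\fp_\ell$ as the family of pairs $(r_T-r_S,\,z_T-r_S)$, where $T$ ranges over the $\beta$-spindles contained in $S$, equipped with the order of discovery.

\begin{theorem}\label{thm:stable}
Let $0<\alpha<\beta<1$.
\begin{enumerate}[(i)]
\item The partition of the jumps of $\xi_\beta$ induced by the $\alpha$-spindles is a measurable function of $\xi_\beta$. So are $\xi_\alpha$ and $(\fp_\ell)$.
\item The pieces $(\fp_\ell)$ form a Poisson point process. Given $(\xi_\gamma)_{\gamma\le\alpha}$ they are independent, and the law of $\fp_\ell$ depends only on $\Delta\xi_\alpha(\ell)$.
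\item The process $\xi_\beta$ is a measurable function of $(\fp_\ell)$.
\end{enumerate}
\end{theorem}

\subsection{The law of the paths}

\begin{proposition}\label{p:indep}
Let $0<\alpha<\beta<1$. Given $\xi_\beta$ and $\sim$, the paths $e_i$ of the $\beta$-spindles are independent, with laws $\fn_\beta(\cdot\mid\zeta_i)$, where $\zeta_i=z_i-r_i$.
\end{proposition}

\begin{proof}
Take $\mu=1/\beta$ and fix $i$. Let $y<y'$ be rational, and work on the event $\{r_i<y<y'<z_i\}$. By Proposition~\ref{p:resample}, given $\rG_i$ and the slice at level $y$, the width of $T_i$ above $y$ is a $\besq^{4+2\beta}$ bridge from $m_i(y)-l_i(y)$ to $0$, of length $z_i-y$.

Let $y$ decrease to $r_i$ along rationals chosen as functions of $\xi_\beta$. Then $m_i(y)-l_i(y)\to0$. The marginals of the bridge are weakly continuous in its parameters. By dominated convergence, the conditional law of $m_i(y')-l_i(y')$ given $\rG_i$ is $\Gamma_{h,\zeta_i}$, for the index $\beta$ and with $h=y'-r_i$.

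We now apply Proposition~\ref{p:resample} at level $y'$ and integrate over the slice. Given $\rG_i$, the path $e_i^h$ has law $\int\Gamma_{h,\zeta_i}(\dd v)\,Q^\beta(v,\zeta_i-h)$. By Lemma~\ref{l:n}(ii), this is the law of $e^h$ under $\fn_\beta(\cdot\mid\zeta_i)$. Letting $y'\downarrow r_i$, we find that $e_i$ has law $\fn_\beta(\cdot\mid\zeta_i)$ given $\rG_i$. In particular, $e_i$ is continuous.

This conditional law does not involve $\sim$ or the other paths. Conditioning on one path at a time shows that every finite subfamily has the stated product law.
\end{proof}

\subsection{Gluing the paths}

\begin{lemma}\label{l:glue}
Let $\alpha\in(0,1)$ and $\mu=1/\alpha$. Almost surely the following holds for all $\alpha$-spindles $T,T'$ with indices $\ell<\ell'$ and all $t\in I_T$. Put
\[
h(t):=\sup\{X_u\colon u\in I_T,\ u\ge t\},\qquad g:=\inf_{[\ell,\ell')}\xi_\alpha .
\]
Then $h(t)\ne g$. The whole of $I_{T'}$ comes after $t$ if $h(t)>g$, and before $t$ if $h(t)<g$.
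\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:ASW}(ii) throughout. Let $J$ be the component of $I_T$ containing $t$, and let $t_1$ be its right endpoint. The levels $h$ attached to the components of $I_T$ are nonincreasing in time, because $L$ increases. Hence $h(t)=X_{t_1}$. Since jump times are dense, $g$ is the infimum of the bottom levels of the spindles discovered during $(s_T,s_{T'}]$.

Suppose that $s_{T'}<t$. Then $J$ is not the first component. Let a spindle be discovered at a time $s\in(s_T,s_{T'}]$, with bottom level $y=X_s$. Then $y>r_T$, and $l_T(y)\le L(s,y)\le L(t,y)$. If $y<h(t)$, then $L(t,y)<m_T(y)$, so $\varrho_s\in T$ and $s\in I_T$. This is impossible for a discovery time. Hence $g\ge h(t)>X_t$. In particular the excursion of $X$ above $r_{T'}$ which contains $I_{T'}$ is over by time $t$.

Suppose that $s_{T'}>t$. Then $I_{T'}$ comes after $t$, and $t_1\le s_{T'}$. The time $t_1$ belongs to none of the sets $I_{T''}$. So it is a discovery time, or a limit of discovery times from the right. In both cases $g\le X_{t_1}=h(t)$.

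It remains to exclude equality. By Proposition~\ref{p:indep}, applied with $\alpha$ in the role of $\beta$, the path $e_T$ has law $\fn_\alpha(\cdot\mid\zeta_T)$ given $\xi_\alpha$. The possible values of $h(t)-r_T$ are $\zeta_T$ and the Poisson levels $h_j$. Almost surely no $h_j$ equals the $\xi_\alpha$-measurable number $g-r_T$. Finally $g<z_T$, because $\xi_\alpha$ goes below $\xi_\alpha(\ell)$ immediately after $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
(i) The heights form a Poisson point process by Theorem~\ref{thm:ASW}(iii). Proposition~\ref{p:indep} and the marking theorem give the intensity \eqref{eq:n}. The absence of dependence on $\mu$ is Proposition~\ref{p:local}(iii).

(ii) For $\mu=1/\alpha$ this is Theorem~\ref{thm:ASW}(iii). The zeros of $B$ belong to no $I_T$, so they lie in the closure of the discovery times. It follows that $\underline\xi{}_\alpha(\ell)=-\kL_{s_T}/\alpha$ for the spindle $T$ with index $\ell$. Passing from $1/\alpha$ to $\mu$ adds $(1/\alpha-\mu)\kL_{s_T}=-(1-\alpha\mu)\underline\xi{}_\alpha(\ell)$ to both levels.

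(iii) Take $\mu=1/\alpha$. A pair $(\ell,u)$, with $u$ in the domain of $e_\ell$, stands for a time $t\in I_T$. At that time
\[
X_t=\xi_\alpha(\ell-)+e_\ell(u),\qquad h(t)=\xi_\alpha(\ell-)+\sup_{u'\ge u}e_\ell(u').
\]
So Lemma~\ref{l:glue} orders all these pairs in terms of $(e_\ell)$. The sets $I_T$ cover almost every time. Hence $t$ is the total length of the set of pairs that precede $(\ell,u)$. This determines $X$ almost everywhere, and then everywhere by continuity. From $X$ we recover $|B|$ and $\kL$, and so the PRBM for every $\mu$.
\end{proof}

\subsection{Excursion theory for the stable process}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(i) The relation $\sim$ is a function of $X$. By Theorem~\ref{thm:BM}(iii) it is a function of $\xi_\beta$ and the paths $(e_i)$ of the $\beta$-spindles. By Proposition~\ref{p:indep} it is conditionally independent of $(e_i)$ given $\xi_\beta$. So it is conditionally independent of itself given $\xi_\beta$, which means that it is a function of $\xi_\beta$.

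The $\beta$-spindles in an $\alpha$-spindle $S$ cover $S$ up to a null set. Hence $r_S=\inf_{T\subset S}r_T$ and $z_S=\sup_{T\subset S}z_T$. Almost every time in $(s_S,t_S)$ belongs to some $I_T$ with $T\subset S$, and $s_T\ge s_S$ for all $T\subset S$. So $S$ is discovered before $S'$ if and only if some $T\subset S$ is discovered before every $T'\subset S'$. Thus $\xi_\beta$ and $\sim$ determine the pieces and their order. They therefore determine $\xi_\alpha$ and the indices.

(ii) By Proposition~\ref{p:local}(ii), the piece $\fp_\ell$ is a fixed measurable function of $e_\ell$; the order of discovery is the order in which $e_\ell$ enters the $\beta$-spindles. We apply Theorem~\ref{thm:BM}(i). By part (i), conditioning on $(\xi_\gamma)_{\gamma\le\alpha}$ is the same as conditioning on $\xi_\alpha$.

(iii) The pieces give $\xi_\alpha$, the heights of all $\beta$-spindles, and their order within each $\alpha$-spindle. It remains to compare $T\subset S$ with $T'\subset S'$, where $S$ is discovered before $S'$. Take $\mu=1/\alpha$ and $t\in(s_T,t_T)\subset I_S$. Since $I_{T'}\subset I_{S'}$, Lemma~\ref{l:glue} for $S$ and $S'$ decides the order of $T$ and $T'$ once $h(t)$ is known. We claim that
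\begin{equation}\label{eq:h}
h(t)=\sup\{z_{T''}\colon T''\subset S,\ s_{T''}\ge s_T\}.
\end{equation}
The right-hand side is a function of the pieces, so this will finish the proof.

Each top level in \eqref{eq:h} is approached by $X$ at times of $I_S$ later than $t$, which gives one inequality. Conversely, almost every $u\in I_S$ with $u>t$ lies in $I_{T''}$ for some $T''\subset S$. If $s_{T''}\ge s_T$, then $X_u\le z_{T''}$. Otherwise $s_{T''}<s_T<u$, and Lemma~\ref{l:glue} for the $\beta$-spindles $T''$ and $T$ gives $X_u\le r_T<z_T$. This last comparison does not depend on $\mu$, because it takes place within one excursion of $|B|$. This proves \eqref{eq:h}.
\end{proof}

\section{Applications}\label{s:app}

\subsection{The time-change}

The time-change of \cite{ASW} uses the subordinator $\eta(\ell):=\sum(t_T-s_T)$, where the sum is over the $\alpha$-spindles with index at most $\ell$. We obtain its joint law with $\xi_\alpha$.

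\begin{corollary}
Given $\xi_\alpha$, the paths $(X_{s_T+t}-r_T,\ 0\le t\le t_T-s_T)$ are independent three-dimensional Bessel processes, stopped when they hit $\zeta_T$. The pair $(\xi_\alpha,\eta)$ is a L\'evy process, and for $q\ge0$ and $\lambda>0$,
\[
\log\bE\big[\mathrm e^{-q\xi_\alpha(1)-\lambda\eta(1)}\big]
=(1+\alpha)c_\alpha\int_0^\infty\Big(\frac{x\sqrt{2\lambda}}{\sinh(x\sqrt{2\lambda})}\,\mathrm e^{-qx}-1+qx\Big)\frac{\dd x}{x^{2+\alpha}} .
\]
\end{corollary}

\begin{proof}
The path in question is $e_T$ up to its maximum, so the first claim is part of Theorem~\ref{thm:BM}(i). The hitting time of $x$ by the Bessel process has Laplace transform $x\sqrt{2\lambda}/\sinh(x\sqrt{2\lambda})$. We conclude with the exponential formula.
\end{proof}

\subsection{The Bolthausen--Sznitman coalescent}

We also write $\PD(\alpha,\theta)$ for the corresponding exchangeable partition of $\mathbb N$. To \emph{fragment} a partition by a law $\Lambda$ is to split each block by an independent partition of law $\Lambda$. We need two results of Pitman \cite{Pit99}, see also \cite[Chapter 5]{Pit06}.
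\begin{enumerate}[(P1)]
\item For $0\le\alpha<\beta<1$ and $\theta>-\alpha$, fragmenting $\PD(\alpha,\theta)$ by $\PD(\beta,-\alpha)$ gives $\PD(\beta,\theta)$.
\item The Bolthausen--Sznitman coalescent \cite{BS98}, read at time $-\log\alpha$, is the Markov process in $\alpha\in(0,1)$ with marginals $\PD(\alpha,0)$ and with these fragmentations as transitions.
\end{enumerate}

Fix $h>0$ and $k\ge1$. Consider the $k$-th excursion of $|B|$ higher than $h$, and its $0$-spindle. Sample independent uniform points on the slice of this spindle at height $h$. Let $\Pi_\alpha$ be the partition of $\mathbb N$ which groups the points lying in the same $\alpha$-spindle.

\begin{theorem}\label{thm:BS}
The process $(\Pi_{\mathrm e^{-t}},\,t>0)$ has the finite-dimensional distributions of the Bolthausen--Sznitman coalescent. It is independent of the local time profile of the excursion.
\end{theorem}

\begin{lemma}\label{l:jacobi}
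Let $0\le\alpha<\beta<1$. There is a law $\Lambda_{\alpha,\beta}$ with the following property. For every $h>0$, under $\fn_\alpha(\cdot\mid\zeta>h)$ and given the profile $f$, the partition that $\Phi_{\alpha,\beta}(e)$ induces on independent uniform points of the slice at height $h$ has law $\Lambda_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
We use the disintegration of BESQ flows into Jacobi flows from \cite{AHS26}, and we recall the computation. In the model \eqref{eq:model}, let $t(x):=\int_0^x\dd s/f(s)$, which tends to infinity at the top of $D$. The formula
\[
\widetilde V(g):=\int_D g\big(u/f(x),t(x)\big)\,f(x)^{-1}\,V(\dd u,\dd x)
\]
defines a white noise on $[0,1]\times\bR_+$. In the clock $t$, the width is
\[
f=v\exp\big(2\widetilde V([0,1]\times[0,t])-(2+2\alpha)t\big).
\]
So $f$ is independent of the centred noise $\overline V(A,\dd t):=\widetilde V(A,\dd t)-|A|\,\widetilde V([0,1],\dd t)$.

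Let $Y$ be a line of $U^\gamma$ in $D$, with $\gamma\in\{0,\beta\}$. By It\^o's formula, $P:=Y/f$ solves
\begin{equation}\label{eq:jacobi}
\dd P_t=2\overline V([0,P_t],\dd t)+(2\alpha P_t-2\gamma)\,\dd t .
\end{equation}
It is stopped at $0$, and also at $1$ if $\gamma=0$. The difference of two solutions has quadratic variation at most $4|P-P'|\,\dd t$, so the Yamada--Watanabe argument gives pathwise uniqueness. The two normalized flows are therefore functions of $\overline V$. They are independent of $f$, and their joint law is homogeneous in time and does not depend on $v$.

Now work under $\fn_\alpha(\cdot\mid\zeta>h)$, and normalize with the clock $\int_h^x\dd s/f(s)$. As $f$ is a $\besq^{4+2\alpha}$ bridge, this clock maps $(0,\zeta)$ onto $\bR$. By Lemma~\ref{l:n}(i) and the construction of $\Phi_{\alpha,\beta}$, the previous paragraph applies above almost every height $h'<h$, conditionally on $f$ below $h'$. Let $h'\downarrow0$. Given $f$, the normalized flows on $[0,1]\times\bR$ are the flows of \eqref{eq:jacobi}, whose law depends on neither $f$ nor $h$.

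The normalization preserves levels and the left-right order. So the $\beta$-regions, including a possible region with the same bottom point as $e$, are functions of the normalized flows. The same is then true of the partition at normalized time $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
By Lemma~\ref{l:jacobi}, given the profile of the excursion, $\Pi_\alpha$ has law $\Lambda_{0,\alpha}$.

Let $\alpha<\beta$. Condition on $\xi_\alpha$, on the widths of all $\alpha$-spindles, and on the $\alpha$-spindle containing each sample point. These data determine the profile of the excursion. By Theorem~\ref{thm:stable}(i) they also determine $\Pi_\gamma$ for $\gamma\le\alpha$. By Theorem~\ref{thm:BM}(i), the paths of the $\alpha$-spindles are conditionally independent, each with the law $\fn_\alpha$ given its profile. By Proposition~\ref{p:local}(ii) and Lemma~\ref{l:jacobi}, $\Pi_\beta$ is then obtained by fragmenting $\Pi_\alpha$ by $\Lambda_{\alpha,\beta}$. So $(\Pi_\alpha)$ is a Markov process independent of the profile, and it remains to identify the laws $\Lambda$.

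We use the following observation. Suppose that, for every $n$, a partition $\Pi$ puts $1,\dots,n$ in one block with positive probability. Then $\Lambda$ is determined by the law of $\Pi$ and the law of its fragmentation by $\Lambda$. Indeed, the probability that the fragmentation induces a given $\pi$ on $\{1,\dots,n\}$ is a positive multiple of $\Lambda(\pi)$, plus terms involving $\Lambda$ on smaller sets. We can solve for $\Lambda(\pi)$ by induction on $n$.

Take $\mu=1/\alpha$. The excursions of $X$ above its infimum start at rate $\alpha$ per unit of level. By Lemma~\ref{l:n}(i), those started in $(-1,0)$ have local times at level $0$ which form a Poisson point process of intensity
\[
\alpha\int_0^1\frac1x\cdot\frac{\mathrm e^{-v/2x}}{2x}\,\dd x\,\dd v=\alpha v^{-1}\mathrm e^{-v/2}\,\dd v .
\]
After normalization they have law $\PD(0,\alpha)$. By Lemma~\ref{l:jacobi} and Theorem~\ref{thm:ASW}(iv), fragmenting $\PD(0,\alpha)$ by $\Lambda_{0,\alpha}$ gives $\PD(\alpha,\alpha)$. The observation and (P1) yield $\Lambda_{0,\alpha}=\PD(\alpha,0)$.

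Consequently, fragmenting $\PD(\alpha,0)$ by $\Lambda_{\alpha,\beta}$ gives $\PD(\beta,0)$. In the same way we get $\Lambda_{\alpha,\beta}=\PD(\beta,-\alpha)$. We conclude with (P2).
\end{proof}

\subsection{Recovering the Brownian path}

\begin{corollary}\label{cor:exhaust}
The $\sigma$-fields $\sigma(\xi_\alpha)$, $\alpha\in(0,1)$, are increasing, and together they generate $\sigma(X)$.
\end{corollary}

\begin{proof}
Monotonicity is Theorem~\ref{thm:stable}(i). For rational $\beta$, let $K_\beta$ be the closure of the set of discovery times of $\beta$-spindles. It is the complement of the union of the sets $I_T$, so it increases with $\beta$.

The union of the $K_\beta$ is dense. Otherwise some time interval would lie in a single $I_T$ for every $\beta$. Then, for some excursion of $|B|$ and some rational height, a fixed positive fraction of the slice would lie in one $\beta$-spindle for every $\beta$. This has probability zero. Indeed, by Theorem~\ref{thm:BS}, two sample points lie in the same $\beta$-spindle with probability $1-\beta$, which tends to $0$.

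Fix an $\alpha$-spindle $S$ and let $\beta>\alpha$. By Theorem~\ref{thm:stable}(i), the process $\xi_\beta$ determines which $\beta$-spindles are discovered before $s_S$. It also determines, in order, the values $|B_{s_T}|=\xi_\beta(\ell-)-\underline\xi{}_\beta(\ell)$ at their discovery times. As $\beta\uparrow1$ these times become dense in $[0,s_S]$. In the limit we obtain the path $|B|$ on $[0,s_S]$ up to an increasing reparametrization.

The parametrization can be recovered, since the duration of an initial piece of $|B|$ is the limit of $4^{-n}$ times the number of steps it makes on the grid $2^{-n}\mathbb Z$. Finally, the times $s_S$ are unbounded.
\end{proof}

\begin{thebibliography}{FPRW21}\small

\bibitem[AHS24]{AHS24} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. An infinite-dimensional representation of the Ray--Knight theorems. \emph{Sci. China Math.} 67, 2024. arXiv:2012.01761.

\bibitem[AHS26]{AHS26} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. The stochastic Jacobi flow. \emph{Ann. Probab.} 54:1126--1163, 2026.

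\bibitem[ASW25]{ASW} E.~A\"id\'ekon, Q.~Shi and C.~Wang. Marked stable L\'evy processes in Brownian local time. arXiv:2512.05466.

\bibitem[AWY24]{AWY} E.~A\"id\'ekon, C.~Wang and Y.~Yu. Meeting of squared Bessel flow lines and application to the skew Brownian motion. arXiv:2411.04773.

\bibitem[BB09]{BB09} J.~Berestycki and N.~Berestycki. Kingman's coalescent and Brownian motion. \emph{ALEA} 6, 2009. arXiv:0904.1526.

\bibitem[BS98]{BS98} E.~Bolthausen and A.-S.~Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197, 1998.

\bibitem[CH13]{CH13} N.~Curien and B.~Haas. The stable trees are nested. \emph{Probab. Theory Related Fields} 157, 2013.

\bibitem[DL12]{DL12} D.~A.~Dawson and Z.~Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40, 2012.

\bibitem[DWY98]{DWY98} R.~A.~Doney, J.~Warren and M.~Yor. Perturbed Bessel processes. \emph{S\'eminaire de Probabilit\'es XXXII}, 1998.

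\bibitem[Dre26]{Dre26} A.~Dremaux. A one-parameter family of local-time conditioned processes: the generalized Brownian burglars. arXiv:2609.03968.

\bibitem[FPRW21]{FPRW} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. Diffusions on a space of interval partitions: Poisson--Dirichlet stationary distributions. \emph{Ann. Probab.} 49, 2021.

\bibitem[GY03]{GY03} A.~G\"oing-Jaeschke and M.~Yor. A survey and some generalizations of Bessel processes. \emph{Bernoulli} 9, 2003.

\bibitem[LG18]{LG18} J.-F.~Le~Gall. Subordination of trees and the Brownian map. \emph{Probab. Theory Related Fields} 171, 2018.

\bibitem[Pit99]{Pit99} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27, 1999.

\bibitem[Pit06]{Pit06} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

\bibitem[PW18]{PW18} J.~Pitman and M.~Winkel. Squared Bessel processes of positive and negative dimension embedded in Brownian local times. \emph{Electron. Commun. Probab.} 23, no.~74, 2018.

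\bibitem[PY82]{PY82} J.~Pitman and M.~Yor. A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 1982.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[SS13]{SS13} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.

\bibitem[SW20]{SW} Q.~Shi and M.~Winkel. Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits. arXiv:2012.15758.

\bibitem[WY98]{WY98} J.~Warren and M.~Yor. The Brownian burglar: conditioning Brownian motion by its local time process. \emph{S\'eminaire de Probabilit\'es XXXII}, 1998.

\end{thebibliography}

\end{document}
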